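\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathsf{g}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\title[Smooth compactness via the distance between sheets]{Smooth compactness of weighted minimal surfaces\\ via the distance between sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the Fujitani--Sakurai compactness theorem for embedded weighted minimal surfaces in closed three-manifolds of positive $1$-weighted Ricci curvature.
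One differential inequality for the distance between sheets both bounds the area and prevents degeneration.
No Reilly formula, eigenvalue estimate, index estimate or removable singularity theorem is used.
The resulting area bound is sublinear in the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian three-manifold, and let $f\in C^\infty(M)$.
The \textit{$1$-weighted Ricci curvature} of $(M,g,f)$ is the tensor
\begin{equation*}
\Ric^1_f:=\Ric_g+\Hess_g f+\frac{\d f\otimes \d f}{2}.
\end{equation*}
A surface $\Sigma\subset M$ is \textit{$f$-minimal} if it is stationary for the weighted area $m_{f,\Sigma}(\Sigma):=\int_\Sigma \e^{-f}\,\d v_{g,\Sigma}$.
Fujitani--Sakurai proved that if $\Ric^1_f>0$, then the closed embedded $f$-minimal surfaces of any one topological type form a smoothly compact family.
This is the theorem that they call their main result (\cite[Theorem 4.4]{FS}), and it is the subject of this note.

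\subsection{Background}
For constant $f$, the theorem is due to Choi--Schoen \cite{CS}.
Li--Wei \cite{LW} obtained it under $\Ric_g+\Hess_g f>0$ (see also \cite{CMZ}, \cite{BSW}).
These proofs bound the area by comparing two estimates for the first eigenvalue of the surface: a lower one of Choi--Wang type \cite{CW}, and the upper one of Yang--Yau \cite{YY}.

The proof in \cite{FS} also begins in this way.
Its lower eigenvalue estimate requires a Bonnet--Myers theorem to pass to the universal cover, a Frankel theorem to divide the cover into two domains, and the Reilly formula of Li--Xia \cite{LX} for affine connections.
The area bound is converted into an index bound by the Ejiri--Micallef inequality \cite{EM}.
The compactness theory for bounded index (\cite{Sh}, \cite{BSW}) then gives a limit, and a Jacobi field argument shows that its multiplicity is one.
The index can be bypassed by following \cite{CS}, \cite{LW}, but that route still needs both eigenvalue estimates and a removable singularity theorem.

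\subsection{Aims}
Our aim is a proof that uses none of these tools.
From minimal surface theory we quote only three local facts, on which the earlier proofs also rely: the description of a surface of bounded curvature by graphs, the monotonicity formula, and the Allard theorem.
The surface may be one-sided or non-orientable, and no covering space appears.

The idea is to study the distance $w$ from a point of the surface to the nearest other sheet, truncated at the scale of the curvature.
The region where $w$ is not small has bounded area, because $M$ has finite volume.
Where two sheets are close, the second variation of arc length shows that $-\log w-f/2$ is strictly subharmonic in a weighted sense.
A logarithmic cutoff then shows that the area of the region where $w$ is small is only a small multiple of the area plus the total curvature.
We apply this estimate twice, first to bound the area and then to bound $w$ from below.

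The closest earlier work to our differential inequality is that of Colding--Minicozzi \cite{CM2}.
For the distance $d$ between two disjoint minimal surfaces in $\mathbb{R}^3$, they proved $d\,\Delta d\le |\nabla d|^4/2$, and they integrated inequalities of this kind against cutoff functions.
Lemma \ref{lem:key} is a curved and weighted counterpart for two sheets of one surface, and we derive it by the method of Frankel \cite{Fr}.
A division of a minimal surface into sheeted and non-sheeted parts, similar to ours, was used by Song \cite{So} in the study of the Morse index.

Section \ref{sec:pre} removes the weight by a conformal change and records the local facts.
Section \ref{sec:sheets} proves the main estimate (Proposition \ref{prop:key}).
Section \ref{sec:compact} deduces the area bound (Proposition \ref{prop:area}) and the compactness theorem (Theorem \ref{thm:main}).

\section{Preliminaries}\label{sec:pre}

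Throughout, $(M,g,f)$ is closed and three-dimensional, and $\Ric^1_f>0$.
The letters $c,C$ denote positive constants that depend only on $(M,g,f)$ and may change from line to line.

\subsection{Conformal change}
Put $\g:=\e^{-f}g$ and $V:=\e^{-f/2}$.
The weighted area is the area for $\g$, so $f$-minimal surfaces are exactly the minimal surfaces of $(M,\g)$.
The formulas for a conformal change give
\begin{equation}\label{eq:conf}
\Ric^1_f=\Ric_{\g}-\frac{\Hess_{\g}V}{V}+\frac{\Delta_{\g}V}{V}\,\g
\end{equation}
(see \cite[Appendix A.2]{BF}).
We fix $\kappa>0$ with $\Ric^1_f\ge\kappa\,\g$.

From now on, all metric notions refer to $\g$, and $\Sigma$ is a closed embedded minimal surface in $(M,\g)$.
We write $d$ and $B_t$ for the distance and the open balls of $M$, and $d_\Sigma$ and $B^\Sigma_t$ for those of $\Sigma$.
The operators $\nabla,\Delta$, the area $|\cdot|$ and integrals without a specified measure are those of $\Sigma$.
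If $\nu$ is either unit normal at a point of $\Sigma$, minimality gives $\Delta V=\Delta_\g V-\Hess_\g V(\nu,\nu)$.
Hence \eqref{eq:conf} implies
\begin{equation}\label{eq:V}
\frac{\Delta V}{V}+\Ric_\g(\nu,\nu)\ge\kappa .
\end{equation}
The curvature assumption will enter only through \eqref{eq:V}.

Let $\II$ and $K$ be the second fundamental form and the Gauss curvature of $\Sigma$, and set
\begin{equation*}
a:=1+|\II|,\qquad E(\Sigma):=\int_\Sigma a^2 .
\end{equation*}
The Gauss equation $K=\sec(T\Sigma)-|\II|^2/2$ and the Gauss--Bonnet theorem yield
\begin{equation}\label{eq:GB}
\int_\Sigma|K|\le CE(\Sigma),\qquad E(\Sigma)\le C|\Sigma|-8\pi\chi(\Sigma).
\end{equation}

\subsection{Local facts}
We use the following standard facts (see \cite{CM1} for (F1) and (F2), and \cite{Al}, \cite{Si} for (F3)).
In the statements about sequences, the ambient metrics are allowed to vary, provided that they converge smoothly.

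\begin{itemize}\setlength{\itemsep}{1mm}
\item[(F1)] \textit{Graphs.}
There is $\eps_0\in(0,1/4)$, depending only on $(M,\g)$, with the following property.
If $0<\sigma\le1$ and $|\II|\le2/\sigma$ on $B^\Sigma_{\sigma/2}(x)$, then in normal coordinates at $x$ the ball $B^\Sigma_{\eps_0\sigma}(x)$ is a graph of slope at most $1/10$ over a domain in $T_x\Sigma$.
On this ball $d_\Sigma\le2d$ and $|\nabla\II|\le C\sigma^{-2}$.
Also, $t^2\le|B^\Sigma_t(x)|\le4t^2$ for $t\le\eps_0\sigma$.
By this description and elliptic estimates, properly embedded minimal surfaces with locally uniform bounds on area and curvature subconverge smoothly, with finite multiplicity, to a properly embedded minimal surface.

\item[(F2)] \textit{Monotonicity.}
We have $|\Sigma\cap B_t(p)|\le C|\Sigma|\,t^2$ for all $p\in M$ and $t>0$.
Every component of $\Sigma$ has area at least $c$.

\item[(F3)] \textit{Allard theorem.}
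If properly embedded minimal surfaces in an open set converge as varifolds to a smooth surface with multiplicity one, then they converge smoothly on compact subsets.
\end{itemize}

We also need an intrinsic form of the curvature estimate of Choi--Schoen \cite{CS}, and we include the usual proof.

\begin{lem}\label{lem:eps}
There is $\delta>0$, depending only on $(M,\g)$, such that $a(y)\ge1/t$ implies $\int_{B^\Sigma_t(y)}a^2\ge\delta$ for all $y\in\Sigma$ and $t>0$.
\end{lem}
\begin{proof}
Let $z$ maximize $(t-d_\Sigma(y,\cdot))\,a$ on $B^\Sigma_t(y)$, and put $\sigma:=1/a(z)\le1$.
The maximum is at least $1$, so $\sigma\le t-d_\Sigma(y,z)$.
Hence $B^\Sigma_{\sigma/2}(z)\subset B^\Sigma_t(y)$, and $a\le2/\sigma$ on the smaller ball.
By (F1), $a\ge1/(2\sigma)$ on some ball $B^\Sigma_{c\sigma}(z)$, whose area is at least $c^2\sigma^2$.
\end{proof}

\section{Distance between sheets}\label{sec:sheets}

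\subsection{Thick and thin points}
Let $\eps\in(0,\eps_0/10)$ be smaller than the injectivity radius of $M$.
Its value will be fixed in Lemma \ref{lem:key}.
We define the \textit{curvature scale} by
\begin{equation}\label{eq:r}
r(x):=\eps\min_{y\in\Sigma}\left\{d_\Sigma(x,y)+\frac1{a(y)}\right\}\in(0,\eps].
\end{equation}
This function is $\eps$-Lipschitz.
The hypothesis of (F1) holds with $\sigma=r(x)/\eps$, so its conclusions hold on $B^\Sigma_{10r(x)}(x)$.
Next we set
\begin{equation*}
F_x:=\Sigma\setminus B^\Sigma_{4r(x)}(x),\qquad w(x):=\min\{r(x),\,d(x,F_x)\}.
\end{equation*}
Since $\Sigma$ is embedded, $w>0$.
We call $x$ \textit{thin} if $w(x)<r(x)$, and \textit{thick} if $w(x)=r(x)$.
By definition and (F1),
\begin{equation}\label{eq:single}
\Sigma\cap B_t(x)\subset B^\Sigma_{2t}(x)\qquad\text{for }t\le w(x).
\end{equation}
Thus $B_{w(x)}(x)$ meets $\Sigma$ in a single graph.

The set $F_x$ can be frozen locally:
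\begin{equation}\label{eq:freeze}
w(z)=\min\{r(z),\,d(z,F_x)\}\qquad\text{for }z\in B^\Sigma_{r(x)}(x).
\end{equation}
Indeed, a point $y$ that belongs to exactly one of $F_x$ and $F_z$ lies in $B^\Sigma_{6r(x)}(x)$ and satisfies $d_\Sigma(y,z)\ge\min\{3r(x),4r(z)\}\ge2r(z)$.
Then $d(y,z)\ge r(z)$ by (F1), so $y$ does not affect the minimum.
In particular, $w$ is $1$-Lipschitz on $\Sigma$, and the set of thin points is open.

The next lemma holds in any closed three-manifold.
The bound for the area of a neighborhood by total curvature in its proof is classical (cf. \cite{Ha}).

\begin{lem}\label{lem:level}
For every $t>0$,
\begin{equation*}
|\{w\ge t\}|\le\frac Ct,\qquad |\{r\le t\}|\le C\eps^{-2}E(\Sigma)\,t^2 .
\end{equation*}
\end{lem}
\begin{proof}
The set $\{w\ge t\}$ is empty for $t>\eps$.
For $t\le\eps$, it is covered by at most $Ct^{-3}$ balls $B_t(x)$ with $w(x)\ge t$.
Each contains area at most $16t^2$ by \eqref{eq:single} and (F1).
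This gives the first estimate.

Put $R:=2t/\eps$.
If $r(x)\le t$, then Lemma \ref{lem:eps}, applied at a minimizing point in \eqref{eq:r}, gives $\int_{B^\Sigma_R(x)}a^2\ge\delta$.
Let $P$ be a maximal subset of $\{r\le t\}$ that is $2R$-separated for $d_\Sigma$.
Then $\#P\le E(\Sigma)/\delta$ and $\{r\le t\}\subset\{d_\Sigma(P,\cdot)\le2R\}$.
Follow each unit speed geodesic of $\Sigma$ issuing from $P$ up to the last time $\ell\le2R$ at which it realizes the distance from $P$.
On $[0,\ell]$, the area element $J\ge0$ of polar coordinates satisfies $J''=-KJ$, $J(0)=0$ and $J'(0)=1$.
Therefore $J'\le1+\int_0^\ell|K|J\,\d s$, and
\begin{equation*}
\int_0^\ell J\,\d s\le2R^2\left(1+\int_0^\ell|K|J\,\d s\right).
\end{equation*}
These segments cover $\{d_\Sigma(P,\cdot)\le2R\}$ and have disjoint interiors.
Integration over their initial directions gives
\begin{equation*}
|\{r\le t\}|\le2R^2\left(2\pi\,\#P+\int_\Sigma|K|\right),
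\end{equation*}
and the second estimate follows from \eqref{eq:GB}.
\end{proof}

\subsection{A differential inequality}
We set
\begin{equation*}
u:=\log\frac Vw,\qquad L:=\Delta+2\langle\nabla\log V,\nabla\,\cdot\,\rangle=V^{-2}\operatorname{div}(V^2\nabla\,\cdot\,).
\end{equation*}
The following inequality needs no curvature bound on the neighboring sheet (cf. \cite{CM2}).

\begin{lem}\label{lem:key}
If $\eps$ is small enough in terms of $(M,g,f)$, then $Lu\ge\kappa/2+|\nabla u|^2/4$ weakly on the set of thin points.
More precisely,
\begin{equation}\label{eq:weak}
\int_\Sigma\left(\frac\kappa2+\frac{|\nabla u|^2}{4}\right)\phi\,V^2\le-\int_\Sigma\langle\nabla\phi,\nabla u\rangle\,V^2
\end{equation}
for every Lipschitz function $\phi\ge0$ that vanishes at all thick points.
\end{lem}
\begin{proof}
The constants $C$ in this proof do not depend on $\eps$.
Let $x$ be thin, put $\ell:=w(x)<\eps$, and let $\gamma:[0,\ell]\to M$ be the unit speed minimal geodesic from $x$ to a nearest point $y\in F_x$.
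Since $d_\Sigma(x,y)>2d(x,y)$, the point $y$ lies outside $B^\Sigma_{10r(x)}(x)$.
Hence it is interior to $F_x$, and $\gamma'(\ell)\perp T_y\Sigma$.

Choose a unit normal $\nu$ at $x$ and an orthonormal basis $e_1,e_2$ of $T_x\Sigma$ such that $\gamma'(0)=(\cos\omega)\nu+(\sin\omega)e_2$ with $\omega\in[0,\pi/2]$.
Let $N_1,N_2$ be the parallel fields along $\gamma$ with
\begin{equation*}
N_1(0)=e_1,\qquad N_2(0)=(\cos\omega)e_2-(\sin\omega)\nu .
\end{equation*}
They are normal to $\gamma$, so at $y$ they form an orthonormal basis of $T_y\Sigma$.
Put $s:=\sin\omega$ and $b:=(1+\cos\omega)/2$, and define a smooth function $\bar w$ near $x$ by
\begin{equation*}
\bar w(z):=d\Bigl(z,\ \exp^\Sigma_y\bigl(b\,\xi_1N_1(\ell)+b\,\xi_2N_2(\ell)\bigr)\Bigr),\qquad z=\exp^\Sigma_x(\xi_1e_1+\xi_2e_2).
\end{equation*}
By \eqref{eq:freeze}, $w\le\bar w$ near $x$, with equality at $x$.
The first variation of arc length gives $|\nabla\bar w|(x)=s$.

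For $j=1,2$, we vary $\gamma$ so that its endpoints follow the two geodesics of $\Sigma$ parametrized by $\xi_j$.
We take the normal part of the variation field to be $\varphi_jN_j$, where $\varphi_j$ is affine with
\begin{equation*}
\varphi_1(0)=1,\qquad\varphi_2(0)=\cos\omega,\qquad\varphi_1(\ell)=\varphi_2(\ell)=b.
\end{equation*}
In the sum of the two second variations, the boundary terms are components of the mean curvature vector of $\Sigma$ at $x$ and at $y$, so they vanish.
Moreover, $|\varphi_j'|=(1-\cos\omega)/(2\ell)\le s^2/(2\ell)$, $|\varphi_j-1|\le s$ and $|\gamma'(0)-\nu|\le2s$.
Therefore
\begin{align*}
\Delta\bar w(x)&\le\sum_{j=1}^2\int_0^\ell\bigl\{(\varphi_j')^2-\varphi_j^2\sec(\gamma',N_j)\bigr\}\,\d t\\
&\le\frac{s^4}{2\ell}-\ell\Ric_\g(\nu,\nu)+C\ell(\ell+s).
\end{align*}
Put $\bar u:=\log(V/\bar w)$ and $G:=|\nabla\bar u|(x)$.
With \eqref{eq:V}, we obtain at $x$
\begin{equation*}
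L\bar u=\frac{\Delta V}{V}-\frac{\Delta\bar w}{\bar w}+G^2\ge\kappa+G^2-\frac{s^4}{2\ell^2}-C(\ell+s).
\end{equation*}
Since $s\le1$ and $s=\ell\,|\nabla\log V-\nabla\bar u|\le\ell(G+C)$, we have $s^2/\ell\le G+Cs\le G+C\ell(1+G)$.
Consequently, if $\eps$ is small, then
\begin{equation}\label{eq:barrier}
L\bar u(x)\ge\kappa+\frac{G^2}{2}-C\eps(1+G^2)\ge\frac\kappa2+\frac{G^2}{4}.
\end{equation}

We pass to the weak form as in the Laplacian comparison theorem.
At every thin point, $u$ is touched from below by a smooth function $\bar u$ satisfying \eqref{eq:barrier}.
For a fixed $\Sigma$, the Hessians of these functions at the contact points are uniformly bounded, because $\min w>0$.
Thus $u$ is locally semiconvex on the set of thin points.
There the singular part of the measure $Lu$ is non-negative, and the absolutely continuous part is at least $\kappa/2+|\nabla u|^2/4$ by \eqref{eq:barrier}.
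This proves \eqref{eq:weak} for $(\phi-t)_+$ with $t>0$, whose support consists of thin points.
We finish by letting $t\to0$.
\end{proof}

We fix such an $\eps$, and put $\theta:=\min_MV/(\e\max_MV)$.
Our main estimate is the following.

\begin{prop}\label{prop:key}
Let $0<\alpha\le\tau\le1/2$.
If no thick point of $\Sigma$ satisfies $\alpha<r<\tau$, then
\begin{equation*}
|\{w\le\theta\tau\}|\le\frac{CE(\Sigma)}{|\log\alpha|}.
\end{equation*}
\end{prop}
\begin{proof}
Write $[t]:=\min\{\max\{t,0\},1\}$, and define
\begin{equation*}
\eta:=\left[\frac{2\log(r/\alpha)}{|\log\alpha|}\right],\qquad\psi:=\left[u+\log\frac{\tau}{\max_MV}\right].
\end{equation*}
Then $\eta=0$ on $\{r\le\alpha\}$ and $\eta=1$ on $\{r\ge\sqrt\alpha\}$, while $\psi=0$ on $\{w\ge\tau\}$ and $\psi=1$ on $\{w\le\theta\tau\}$.
By assumption, $\eta^2\psi$ vanishes at all thick points.
Since $\langle\nabla\psi,\nabla u\rangle\ge0$, inequality \eqref{eq:weak} gives
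\begin{align*}
\int_\Sigma\left(\frac\kappa2+\frac{|\nabla u|^2}{4}\right)\eta^2\psi V^2
&\le\int_\Sigma2\eta\,|\nabla\eta|\,|\nabla u|\,\psi V^2\\
&\le\int_\Sigma\left(\frac{\eta^2|\nabla u|^2}{4}+4|\nabla\eta|^2\right)\psi V^2 .
\end{align*}
The terms containing $\nabla u$ cancel, and hence
\begin{equation*}
|\{w\le\theta\tau\}|\le|\{r\le\sqrt\alpha\}|+\int_\Sigma\eta^2\psi\le|\{r\le\sqrt\alpha\}|+C\int_\Sigma|\nabla\eta|^2 .
\end{equation*}
By Lemma \ref{lem:level}, the first term is at most $CE(\Sigma)\,\alpha$.
The same lemma bounds the integral of $r^{-2}$ over each set $\{t<r\le2t\}$ by $CE(\Sigma)$.
At most $C|\log\alpha|$ such sets cover $\{\alpha<r<\sqrt\alpha\}$, so
\begin{equation*}
\int_\Sigma|\nabla\eta|^2\le\frac{4}{|\log\alpha|^2}\int_{\{\alpha<r<\sqrt\alpha\}}r^{-2}\le\frac{CE(\Sigma)}{|\log\alpha|}.\qedhere
\end{equation*}
\end{proof}

\section{Area bound and smooth compactness}\label{sec:compact}

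\subsection{Area bound}
For $\alpha=\tau$, the hypothesis of Proposition \ref{prop:key} always holds.
This case already bounds the area (cf. \cite[Proposition 4.9]{FS}).

\begin{prop}\label{prop:area}
Every closed embedded $f$-minimal surface $\Sigma\subset M$ satisfies
\begin{equation*}
m_{f,\Sigma}(\Sigma)=|\Sigma|\le C\,\frac{2+|\chi(\Sigma)|}{\log(2+|\chi(\Sigma)|)}.
\end{equation*}
\end{prop}
\begin{proof}
For $\tau\in(0,1/2]$, Lemma \ref{lem:level}, Proposition \ref{prop:key} and \eqref{eq:GB} give
\begin{equation*}
|\Sigma|\le|\{w\ge\theta\tau\}|+|\{w\le\theta\tau\}|\le\frac C\tau+\frac{C}{|\log\tau|}\bigl(|\Sigma|+|\chi(\Sigma)|\bigr).
\end{equation*}
Take $\tau=c\,(2+|\chi(\Sigma)|)^{-1/2}$, with $c$ so small that the coefficient of $|\Sigma|$ on the right is at most $1/2$, and absorb that term.
\end{proof}

\begin{rem}
The eigenvalue method gives a bound that is linear in the genus and has explicit constants.
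We are not aware of an earlier sublinear bound, even for constant $f$.
\end{rem}

\subsection{Smooth compactness}
We now prove the theorem of Fujitani--Sakurai.

\begin{thm}[\cite{FS}]\label{thm:main}
Let $(M,g,f)$ be a closed weighted three-manifold with $\Ric^1_f>0$.
Then every sequence of smooth closed embedded $f$-minimal surfaces of one topological type has a subsequence that converges smoothly, with multiplicity one, to a closed embedded $f$-minimal surface of the same type.
\end{thm}

To apply Proposition \ref{prop:key} with $\tau$ fixed and $\alpha\to0$, we need a range of scales without thick points.
The following blow-up argument provides one.
It does not use the curvature assumption.

\begin{lem}\label{lem:gap}
Let $\{\Sigma_i\}$ be closed embedded minimal surfaces in $(M,\g)$ with $\sup_iE(\Sigma_i)<\infty$.
After passing to a subsequence, there is $\tau\in(0,1/2]$ such that, for each $\alpha\in(0,\tau)$, only finitely many $\Sigma_i$ have a thick point with $\alpha<r<\tau$.
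\end{lem}
\begin{proof}
We pass to a subsequence for which the measures $\mu_i(U):=\int_{\Sigma_i\cap U}a^2$ converge weakly to a finite measure $\mu$ on $M$.
Suppose that no $\tau$ has the stated property.
Then for each $k\ge2$ there are thick points, on infinitely many $\Sigma_i$, that converge to some $p_k\in M$ and whose curvature scales converge to some $t_k\in(0,1/k]$.
We may assume $p_k\to p$.
The compact annuli
\begin{equation*}
U_k:=\bigl\{\,t_k^2\le d(p,\cdot)\le d(p,p_k)+\sqrt{t_k}\,\bigr\}
\end{equation*}
omit $p$ and shrink to it, so $\mu(U_k)\to0$.
Since $\limsup_i\mu_i(U_k)\le\mu(U_k)$, we can choose indices $i(k)$ and thick points $x_k\in\Sigma_{i(k)}$ with
\begin{equation*}
d(x_k,p_k)\le t_k,\qquad t_k/2\le r(x_k)\le2t_k,\qquad\mu_{i(k)}(U_k)\to0 .
\end{equation*}

Take normal coordinates at $x_k$ and dilate by $1/r(x_k)$.
The metrics converge to the Euclidean metric.
Along a subsequence, $p$ tends to some $q\in\mathbb{R}^3\cup\{\infty\}$, and each compact subset of $\mathbb{R}^3\setminus\{q\}$ eventually lies in the dilated $U_k$.
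The dilated surfaces have locally bounded curvature away from $q$ by Lemma \ref{lem:eps}, and uniformly bounded area ratios by (F2).
By (F1), they subconverge smoothly on $\mathbb{R}^3\setminus\{q\}$, with finite multiplicity.
The limit is embedded, and it is totally geodesic because $\int|\II|^2$ is scale invariant and $\mu_{i(k)}(U_k)\to0$.
Its closure is therefore a locally finite union of parallel planes.
The bound on area ratios prevents area from concentrating at $q$, so the surfaces converge as varifolds on all of $\mathbb{R}^3$.

Since $x_k$ is thick, \eqref{eq:single} shows that the dilated surface meets the unit ball in a single graph through the origin.
Hence one of the planes passes through the origin and has multiplicity one.
By (F3), the convergence is smooth near every point of this plane, even if it contains $q$.
It follows that $r(x_k)\,a\to0$ uniformly on the intrinsic ball of radius $r(x_k)/\eps$ about $x_k$.
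However, a point $y$ attaining the minimum in \eqref{eq:r} for $x_k$ lies in this ball and satisfies $r(x_k)\,a(y)\ge\eps$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\{\Sigma_i\}$ be the sequence.
By Proposition \ref{prop:area} and \eqref{eq:GB}, $|\Sigma_i|$ and $E(\Sigma_i)$ are bounded.
Take the subsequence and the number $\tau$ given by Lemma \ref{lem:gap}, and put $\beta:=\theta\tau/2$.
We apply Proposition \ref{prop:key}, letting first $i\to\infty$ and then $\alpha\to0$, and obtain
\begin{equation}\label{eq:zero}
|\{x\in\Sigma_i: w(x)\le2\beta\}|\to0 .
\end{equation}

Suppose that $w\le\beta$ somewhere on $\Sigma_i$.
Then either $w<\beta$ on a whole component, whose area is at least $c$ by (F2), or $w(x)=\beta$ at some point $x$.
In the second case $w\le2\beta$ on $B^{\Sigma_i}_\beta(x)$, and this ball has area at least $\beta^2$ by (F1), since $r(x)\ge\beta$.
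For large $i$, both cases contradict \eqref{eq:zero}.

Thus $r\ge w>\beta$ on $\Sigma_i$ for all large $i$, and $|\II|\le\eps/\beta$ by \eqref{eq:r}.
By (F1), a subsequence converges smoothly to a closed embedded minimal surface $\Sigma_\infty$ of $(M,\g)$, which is $f$-minimal in $(M,g,f)$.
By \eqref{eq:single}, every ball $B_\beta(x)$ with $x\in\Sigma_i$ meets $\Sigma_i$ in a single graph, so the multiplicity is one.
Hence, for large $i$, the surface $\Sigma_i$ is the graph of a section of the normal bundle of $\Sigma_\infty$, and these sections tend to zero in $C^\infty$.
In particular, $\Sigma_\infty$ is diffeomorphic to $\Sigma_i$.
\end{proof}

\end{document}
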